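\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\lan{\langle}
\def\ran{\rangle}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\title[Bubble tree limits and Willmore functional]{Bubble tree limits in a fixed genus and the optimal bound for their Willmore functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Li showed that branched conformal immersions of genus $g$ in $\R^n$, with bounded area and Willmore energy, subconverge to a point or to a map of a stratified surface, and that the energy does not increase in the limit. We prove the optimal form of this theorem and its converse. We determine (a) all stratified maps that are limits in genus $g$, with the whole range of limiting energies, (b) the same for smooth immersions, where the only new obstruction is a parity condition in $\R^3$, (c) all bubble tree limits of embedded surfaces of genus $g$ in $\R^3$, and the exact relaxed Willmore functional of such surfaces under varifold convergence.
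\end{abstract}
\maketitle

\section{Introduction}

For an immersion $f$ of a closed oriented surface in $\R^n$, $n\geq3$, write $\mu_f$ for the area measure, $\mu(f)$ for the area, $A_f$ for the second fundamental form and $H_f$ for its trace. The Willmore functional is
$$W(f)=\frac14\int|H_f|^2\,d\mu_f .$$
Let $\beta_g=\beta^n_g$ be its infimum over smooth immersions of the closed connected surface of genus $g$. Then $\beta_0=4\pi$, and $4\pi<\beta_g<8\pi$ for $g\geq1$ \cite{Si,Ku}.

Sequences with bounded area and energy were studied by Kuwert and Li \cite{KL} when the conformal classes converge, and by Chen and Li \cite{CL} in general. Mondino and Rivi\`ere \cite{MR} obtained uniform convergence for spheres, and Wei \cite{We} proved an identity for the Gauss curvature. More recently, Scharrer, Schlierf and West \cite{SSW} classified the bubbles of degenerating sequences at the level $8\pi$, and Gao, Wang and Zhu \cite{GWZ} treated free boundaries. Compactness theorems of this kind give properties which a limit must have. We ask exactly which limits occur, and at what cost in energy.

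\begin{defi}
Let $S$ be a closed Riemann surface, possibly disconnected. A map $f:S\to\R^n$ is a \emph{$W^{2,2}$ branched conformal immersion} if, away from a finite set, it is locally in $W^{2,2}$ with induced metric $e^{2u}|dz|^2$ and $u$ locally bounded, and if $\int(1+|A_f|^2)d\mu_f<\infty$.
\end{defi}

By \cite[Theorem 3.1]{KL}, which builds on \cite{MS}, such a map is in $W^{2,2}(S)$, and in a coordinate centered at any point $p$,
\begin{equation}\label{exp}
u=(m-1)\log|z|+\omega,\qquad \omega\in C^0\cap W^{1,2}.
\end{equation}
The \emph{multiplicity} $m=m(p)$ is a positive integer, and is the density at $f(p)$ of a small disc about $p$. If $m\geq2$, then $p$ is a \emph{branch point}.

\begin{defi}
A \emph{stratified map} is a $W^{2,2}$ branched conformal immersion $f:S\to\R^n$ together with a connected quotient $\Sigma_\infty$ of $S$, obtained by identifying finitely many points, through which $f$ factors. We regard a point $a\in\Sigma_\infty$ as a class of points of $S$, and call it a \emph{node} if $\#a\geq2$. The genus is
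$$g(\Sigma_\infty)=1-\tfrac12\chi(S)+\sum_a(\#a-1).$$
It is at least the \emph{total genus} of $S$, the sum of the genera of its components.
\end{defi}

\begin{defi}\label{conv}
Let $\Sigma$ be closed and connected. Maps $f_k:\Sigma\to\R^n$ converge \emph{as a bubble tree} to a stratified map $f$ if $\mu(f_k)\to\mu(f)$ and the following holds. There are a finite union $P\subset S$ of classes, containing the nodes and branch points, unions $E_k$ of discs about the points of $P$ with radii tending to $0$, and smooth embeddings $\phi_k:S\setminus E_k\to\Sigma$, such that

1) $\sup|f_k\circ\phi_k-f|\to0$. On compact subsets of $S\setminus P$, the maps $f_k\circ\phi_k$ converge weakly in $W^{2,2}$, and their induced metrics are uniformly equivalent to a fixed smooth metric.

2) The complement of $\phi_k(S\setminus E_k)$ has one component $N_{k,a}$ for each class $a\subset P$. It is bounded by the circles around the points of $a$, and $f_k(N_{k,a})$ shrinks to $f(a)$.
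\end{defi}

This implies Hausdorff convergence of the images and varifold convergence. Counting Euler characteristics gives
\begin{equation}\label{genus}
g(\Sigma)=g(\Sigma_\infty)+\sum_a g(N_{k,a}).
\end{equation}

\begin{ThmA}[Chen and Li]
Let $f_k$ be $W^{2,2}$ branched conformal immersions of closed connected Riemann surfaces of genus $g$, whose images meet a fixed ball, with $\sup_k(\mu(f_k)+W(f_k))<\infty$. Then a subsequence converges either to a point, or as a bubble tree to a stratified map $f$ with
$$g(\Sigma_\infty)\leq g,\qquad W(f)\leq\liminf W(f_k).$$
\end{ThmA}

This is \cite[Theorem 1]{CL}, with the description of the convergence that follows it there. The comparison of metrics comes from H\'elein's theorem \cite{He}, as used in \cite[Section 3]{CL}.

For a stratified map with $g(\Sigma_\infty)\leq g$, put
$$d_g(f)=\begin{cases}\beta_{g-g(\Sigma_\infty)}-4\pi&\text{if $f$ has neither nodes nor branch points,}\\ 0&\text{otherwise.}\end{cases}$$
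The main result of the first part of the paper is the following.

\begin{Thm}\label{T1}
Let $f$ be a stratified map into $\R^n$, and let $g\geq0$, $w<\infty$. There are $W^{2,2}$ branched conformal immersions $f_k$ of genus $g$, converging to $f$ as a bubble tree with $W(f_k)\to w$, if and only if
\begin{equation}\label{cond}
g(\Sigma_\infty)\leq g\qquad\text{and}\qquad W(f)+d_g(f)\leq w .
\end{equation}
\end{Thm}

Thus the energy inequality of Theorem A improves to $W(f)+d_g(f)\leq\liminf W(f_k)$, and no further restriction on $f$ or on the limit of the energies is true. For instance, a single node or branch point can absorb any number of handles at no cost.

\begin{Thm}\label{T2}
If $n\geq4$, Theorem \ref{T1} holds with smooth immersions $f_k$, and if $n\geq5$, with smooth embeddings. If $n=3$, it holds with smooth immersions $f_k$ once the following condition is added to \eqref{cond}:
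\begin{equation}\label{parity}
\sum_{p\in a}(m(p)-1)\ \text{ is even for every }a\in\Sigma_\infty .
\end{equation}
\end{Thm}

The principle that $h$ handles shrinking into a regular point cost $\beta_h-4\pi$ goes back to Simon \cite{Si}; see also \cite{BK,KS2,Po}. The necessity of \eqref{parity} for a single disc is in \cite[Lemma C.1]{LR}. What is new in Theorems \ref{T1} and \ref{T2} is mainly that these obstructions are the only ones.

\medskip
In the second part we turn to embedded surfaces in $\R^3$. Let $f:S\to\R^3$ be a $W^{2,2}$ conformal immersion without branch points. A small disc about $p$ is embedded by $f$. Its image, the \emph{sheet} at $p$, has two sides near $f(p)$. Let $\xi_p$ be $\frac12$ on the side to which the normal points, and $-\frac12$ on the other (Lemma \ref{side}).

\begin{defi}
A \emph{stack} at $x\in f(S)$ is a numbering $p_1,\dots,p_\ell$ of $f^{-1}(x)$, with signs $\sigma_j=\pm1$, such that
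$$\sigma_1\xi_{p_1}\geq\dots\geq\sigma_\ell\xi_{p_\ell}\quad\text{a.e. near }x.$$
Its \emph{reversal} has the opposite numbering and signs. A stack at $x$ induces one at each nearby $y\in f(S)$, by keeping the sheets through $y$. We call $f$ \emph{non-crossing} if every point has a stack. An \emph{ordering} is a choice of a stack at every point, such that each induces, up to reversal, those chosen at nearby points. If an ordering exists, $f$ is \emph{ordered}.
\end{defi}

Every non-crossing immersion has the same varifold as an ordered one (Lemma \ref{reglue}).

\begin{Thm}\label{T3}
A stratified map $f$ into $\R^3$ is a bubble tree limit of smooth embeddings of genus $g$ with bounded Willmore energy if and only if $g(\Sigma_\infty)\leq g$, $f$ has no branch points, and $f$ has an ordering with the property
\begin{equation}\label{even}
\begin{gathered}\text{in every stack, between two points of one class}\\ \text{there lies an even number of points of any other class.}\end{gathered}
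\end{equation}
\end{Thm}

If a varifold $V$ is induced by an ordered immersion $f:S\to\R^3$, put $W(V)=W(f)$, which depends only on $V$. Let $\gamma(V)$ be the least total genus of such an $S$.

\begin{Thm}\label{T4}
Let $V\neq0$ be a $2$-varifold in $\R^3$, and let $g\geq0$, $w<\infty$. There are smooth closed connected embedded surfaces of genus $g$ with bounded area, converging to $V$ with Willmore energies tending to $w$, if and only if $V$ is induced by an ordered immersion with connected image, $\gamma(V)\leq g$, and
$$w\geq\begin{cases}W(V)+\beta^3_{g-\gamma(V)}-4\pi&\text{if $V$ has density one on all of its support,}\\ W(V)&\text{otherwise.}\end{cases}$$
In particular, $V$ is such a limit for some $g$ and $w$ exactly when it is induced by a non-crossing immersion with connected image.
\end{Thm}

The corresponding problem for planar curves was studied in \cite{BDP,BM}. For surfaces the difficulty is that a $W^{2,2}$ sheet need not be a graph near any given point, while sheets may touch along arbitrary closed sets. We smooth a sheet by taking a level set of a convolution of $\xi_p$, an operation borrowed from the thresholding scheme of \cite{MBO}. It preserves the order of the sheets, and we show that it creates no Willmore energy in the limit.

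We do not treat embeddings in $\R^4$. Nor do we compute the least energy in Theorem \ref{T3}, where the nodes are prescribed; in Theorem \ref{T4} they are free.

\section{Blowup analysis - flat discs and flat ends}

\subsection{Smoothing and gluing}
A map $F\in W^{2,2}\cap W^{1,\infty}$ of a planar domain is a \emph{$\Lambda$-immersion} if $\Lambda^{-1}|v|\leq|dF(v)|\leq\Lambda|v|$ a.e. A \emph{weak immersion} is a map which locally has this property for some $\Lambda$. The tensor $A_F$ is linear in $\nabla^2F$, with coefficients that are bounded continuous functions of $\nabla F$. Hence, among $\Lambda$-immersions, $W$ and $\int|A|^2d\mu$ are continuous under strong and lower semicontinuous under weak $W^{2,2}$ convergence.

Let $\Omega\subset\C$ be bounded and open, $\eta\in C_c^\infty(\Omega,[0,1])$, and let $\rho$ be a radial mollifier supported in the unit disc. Put
$$M_sF(x)=\int F(x-s\eta(x)y)\rho(y)\,dy.$$
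The next lemma is a variant of an argument of Schoen and Uhlenbeck \cite{SU}, and is proved in the Appendix.

\begin{lem}\label{moll}
Let $F\in W^{2,2}\cap W^{1,\infty}(\Omega)$, and let $s$ be small in terms of $\eta$.

(a) $M_sF=F$ where $\eta=0$, and $|M_sF-F|\leq s\|\nabla F\|_\infty$. For compact $K\subset\{\eta>0\}$, $M_s$ is continuous from $L^1$ to every $C^j(K)$.

(b) If $\eta(x)>0$, the distance from $\nabla M_sF(x)$ to the essential range of $\nabla F$ on $D_s(x)$ is at most $C\|\nabla^2F\|_{L^2(D_s(x))}+C_\eta s\|\nabla F\|_\infty$.

(c) $\|\nabla^2M_sF\|_{2}\leq2\|\nabla^2F\|_2+C_\eta s\|\nabla F\|_\infty$, and $M_sF\to F$ in $W^{2,2}$ as $s\to0$.
\end{lem}

Applying this successively in finitely many charts, we can \emph{smooth} a weak immersion on a compact region. The changes in $W^{2,2}$, in $W$ and in the local constants $\Lambda$ are arbitrarily small. A closed set near which the map was already smooth can be left untouched.

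\begin{lem}\label{glue}
Let $Q$ be a round annulus, let $F_k,F$ be $\Lambda$-immersions with $F_k\rightharpoonup F$ in $W^{2,2}(Q)$, and let $\ep>0$. Along a subsequence there are a concentric annulus $Q'\Subset Q$ and $3\Lambda$-immersions $G_k$, equal to $F_k$ on a prescribed component of $Q\setminus Q'$ and to $F$ on the other, with
$$|G_k-F|\leq\ep,\qquad\int_{Q'}|A_{G_k}|^2d\mu_{G_k}\leq\ep .$$
\end{lem}

\begin{proof}
We may assume that the measures $(|\nabla^2F_k|^2+|\nabla^2F|^2)dx$ converge weakly. The limit vanishes on all but countably many concentric circles. So there is $Q'$ on which these measures have mass as small as we please for large $k$.

Take $\eta\in C_c^\infty(Q')$ positive on a closed concentric annulus $Q''$, and a cut-off $\zeta$ which passes from $0$ to $1$ across $Q''$ in the prescribed direction. Fix $s$ small, independently of $k$, and put
$$G_k=M_sF+\zeta(M_sF_k-M_sF).$$
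By Lemma \ref{moll}, $M_sF_k$ and $M_sF$ are $2\Lambda$-immersions with small second derivatives in $L^2(Q')$, and $M_sF_k-M_sF\to0$ in $C^2(Q'')$. Hence $G_k$ has the required properties for large $k$.
\end{proof}

\subsection{Flattening at a point}
Throughout Sections 2 and 3, $L$ denotes an injective conformal real linear map $\C\to\R^n$. The map $y+Lz^m$ is called a \emph{flat disc} on $\{|z|<r\}$ and a \emph{flat end} on $\{|z|>r\}$, with center $y$ and multiplicity $m$.

\begin{lem}\label{tangent}
Let $f$ satisfy \eqref{exp} at $0$, and let $r_i\to0$. A subsequence of $F_i(z)=r_i^{-m}(f(r_iz)-f(0))$ converges weakly in $W^{2,2}_{loc}(\C\setminus\{0\})$ to a map $Lz^m$ with $|Lz|=e^{\omega(0)}|z|/m$. On each fixed annulus the $F_i$ are $\Lambda$-immersions, with $\Lambda$ independent of $i$.
\end{lem}

\begin{proof}
The conformal factor of $F_i$ is $|z|^{m-1}e^{\omega(r_iz)}$, so $|F_i|\leq C|z|^m$. The inequality $|\nabla^2f|\leq Ce^u(|\nabla u|+e^u|A_f|)$ gives local $W^{2,2}$ bounds. A weak limit $F$ is conformal with factor $e^{\omega(0)}|z|^{m-1}$, and $A_F=0$ by lower semicontinuity. Thus $F$ is a holomorphic map into an oriented plane, with derivative $cz^{m-1}$. Finally $|F|\leq C|z|^m$ determines the constant of integration.
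\end{proof}

Applying Lemma \ref{glue} to the $F_i$ on $\{1<|z|<2\}$, in both directions, and scaling back, we obtain the following.

\begin{pro}\label{flat}
Given $\ep>0$, there are arbitrarily small $r$, a map $L$, and

(a) a map equal to $f(0)+Lz^m$ on $D_r$ and to $f$ outside $D_{2r}$,

(b) a map of $\C$ equal to $f$ on $D_r$ and to $f(0)+Lz^m$ outside $D_{2r}$.

\noindent On $D_{2r}\setminus\{0\}$ both are weak immersions, with gradient at most $Cr^{m-1}$ and $\int|A|^2d\mu\leq\ep$.
\end{pro}

\subsection{Completing the necks}
Let $f_k\to f$ as a bubble tree. Denote by $N_{k,a}(r)$ the union of $N_{k,a}$ and the annuli $\phi_k(D_r(p)\setminus E_k)$, $p\in a$.

\begin{pro}\label{complete}
Fix $a\subset P$ and small $r,\ep>0$. Along a subsequence there are maps $G_k$ of a surface of genus $g(N_{k,a})$, with one flat end of multiplicity $m(p)$ for each $p\in a$, such that
$$W(G_k)\leq W(f_k,N_{k,a}(r))+\ep .$$
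Each $G_k$ is a weak immersion except at branch points of $f_k$, near which it coincides with $f_k$.
\end{pro}

\begin{proof}
For $p\in a$, take the map of Proposition \ref{flat}(b), with a radius $r'<r$ and a small error. It agrees with $f$ on $\{r'/2<|z|<r'\}$. On this annulus use Lemma \ref{glue} to join it, on the outside, to $f_k\circ\phi_k$ on the inside.
\end{proof}

\section{Branched conformal immersions and proof of Theorems \ref{T1} and \ref{T2}}

A surface with flat ends can be scaled down and \emph{inserted} in place of flat discs which match these ends. The Willmore energies then add, and the new part has arbitrarily small area and diameter. We also use the Li--Yau inequality: a closed surface with a point of density $\theta$ has $W\geq4\pi\theta$. It holds for compactly supported integral varifolds with square integrable mean curvature \cite{LY}, \cite[Appendix A]{KS1}.

\subsection{Surfaces with one flat end}
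Put $e_h=\beta_h-4\pi$.

\begin{pro}\label{oneend}
Let $G$ be a map of a surface of genus $h$ with one end, which is flat of multiplicity one. Suppose that $G$ is locally a weak immersion or a $W^{2,2}$ branched conformal immersion. Then $W(G)\geq e_h$. There are smooth embeddings of this kind with energy arbitrarily close to $e_h$, and $e_{h+h'}\leq e_h+e_{h'}$.
\end{pro}

\begin{proof}
By Proposition \ref{flat}(a) and smoothing, there is a smooth closed surface $T_h$ of genus $h$, containing a flat disc, with $W(T_h)<\beta_h+\ep<8\pi$. It is embedded by the Li--Yau inequality. Inversion at the center of the disc gives an embedded surface with one flat end. We have $W=\frac12\int|A^\circ|^2d\mu+\int K\,d\mu$. The first integral is unchanged by the inversion, and the second drops by $4\pi$ by Gauss--Bonnet. So the new energy is less than $e_h+\ep$.

Now insert $G$ in the flat disc of $T_0$. The closed surface obtained has genus $h$ and energy at most $W(G)+4\pi+\ep$. If it has a branch point, its energy is at least $8\pi>\beta_h$. Otherwise it can be smoothed, so its energy is again at least $\beta_h$. Thus $W(G)\geq e_h$. Inserting one such surface in the flat part of another proves the last assertion.
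\end{proof}

\subsection{Necks of small energy}

\begin{pro}\label{free}
Let flat ends $L_jz^{m_j}$, $1\leq j\leq r$, be given with $\sum m_j\geq2$, and let $h\geq0$, $\ep>0$. There is a smooth map $G$ of a connected oriented surface of genus $h$, having exactly these ends, with $W(G)<\ep$. If $n\geq4$ or $\sum(m_j-1)$ is even, $G$ is an immersion. Otherwise it is an immersion except at the center of one flat disc of multiplicity $2$.
\end{pro}

\begin{proof}
We start from $r$ copies of $\C$ with the maps $L_jz^{m_j}$, and perform finitely many operations of arbitrarily small cost.

\textbf{Step 1.} \emph{Rotating a flat disc.} Let $R(s)$ be a smooth path in $SO(n)$, equal to the identity for $s\geq-1$ and constant for $s\leq-2$. Consider $R(T^{-1}\log|z|)Lz^m$. On each dyadic annulus, after scaling and a rotation, it is within $C/T$ of $Lz^m$ in $C^2$. There are $O(T)$ annuli where it is not flat. So for large $T$ it is an immersion away from $0$, with $\int|A|^2d\mu\leq C/T$.

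Since $n\geq3$, $SO(n)$ is transitive on orthonormal $2$-frames. Rescaling $z$ if necessary, we can therefore replace $L$ by any other $L'$ near the center of a flat disc.

\textbf{Step 2.} \emph{Inserting minimal surfaces.} Write $\R^3=\C\times\R$ and $\R^4=\C^2$. The following maps are conformal and harmonic:
\begin{align*}
X_m(\zeta)&=(\zeta^m+\bar\zeta^{-m},\ 2m\log|\zeta|),&&\zeta\in\C\setminus\{0\},\quad m=1,2,\\
Y_m(z)&=\Big(z^m-\frac{m}{m-2}\bar z^{m-2},\ \frac{2m}{m-1}\,\mathrm{Re}\,z^{m-1}\Big),&&z\in\C,\quad m\geq3,\\
Z_m(z)&=(z^m,z),&&z\in\C,\quad m\geq2 .
\end{align*}
The $m$-fold catenoid $X_m$ is immersed. In the coordinates $z=\zeta$ and $z=1/\zeta$, its ends are asymptotic to $(z^m,0)$ and $(\bar z^m,0)$. The maps $Y_m$ and $Z_m$ are asymptotic to $(z^m,0)$. The map $Z_m$ is immersed. The Enneper type surface $Y_m$ is immersed away from $0$, has multiplicity $m-2$ there, and $Y_m(0)=0$.

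In each case the $j$-th derivatives of the error at infinity are $O(|z|^{m-j-1/2})$. Cutting it off on $\{R<|z|<2R\}$ produces flat ends at the cost $O(1/R)$. Together with Step 1, this gives three operations.
\begin{itemize}
\item[(X)] Two flat discs with the same center and the same multiplicity $1$ or $2$ can be replaced by an immersed annulus, respecting orientations.
\item[(Y)] The multiplicity $m\geq3$ of a flat disc can be lowered to $m-2$, keeping the center. Here we flatten $Y_m$ at $0$ by Proposition \ref{flat}(a) and smooth.
\item[(Z)] If $n\geq4$, a flat disc can be replaced by an immersed disc.
\end{itemize}

\textbf{Step 3.} \emph{Assembling.} By Step 1, let all $r$ maps take values in one plane near $0$. Each $y\neq0$ of this plane close to $0$ is then the center of $\sum m_j\geq2$ flat discs of multiplicity one, at least one on each copy of $\C$.

If $n=3$, group the indices with even $m_j$ in pairs. One index is left over exactly when $\sum(m_j-1)$ is odd. If $n\geq4$, form no pairs. Choose a tree on $\{1,\dots,r\}$ having the pairs among its edges. Realize the other edges, and $h$ further handles, by (X) at distinct points $y\neq0$.

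If $n\geq4$, finish by (Z) at the origin. If $n=3$, use (Y) until all multiplicities are $1$ or $2$, and then join each pair by (X). The surface is connected and has $r-1+h$ necks, so its genus is $h$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\mbox{}

\textbf{Step 1.} \emph{Necessity of \eqref{cond}.} The genus inequality follows from \eqref{genus}. Pass to a subsequence along which $h_a=g(N_{k,a})$ is constant. For small $r$, lower semicontinuity gives
$$w\geq W\Big(f,S\setminus\bigcup_{p\in P}D_r(p)\Big)+\limsup_k\sum_aW(f_k,N_{k,a}(r)).$$
Letting $r\to0$ gives $w\geq W(f)$. If there are no nodes or branch points, then each map $G_k$ of Proposition \ref{complete} has a single end, of multiplicity one. By Proposition \ref{oneend} and \eqref{genus}, the last term is at least $\sum e_{h_a}\geq e_{g-g(\Sigma_\infty)}=d_g(f)$.

\textbf{Step 2.} \emph{Necessity of \eqref{parity}.} Let $n=3$ and let the $f_k$ be immersions. Then the map $G_k$ of Proposition \ref{complete} can be smoothed. Its Gauss map is constant on each end, so it extends over the punctures and $\int K\,d\mu\in4\pi\mathbb Z$. On the other hand, Gauss--Bonnet gives
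$$\int K\,d\mu=2\pi\Big(2-2h_a-\sum_{p\in a}(1+m(p))\Big).$$

\textbf{Step 3.} \emph{Sufficiency.} Let $P$ consist of the points of the nodes and the branch points, or of one arbitrary point if there are none. Apply Proposition \ref{flat}(a) at each $p\in P$, with $r,\ep<1/k$. Then smooth the result outside smaller flat discs, with error at most $1/k$. This gives maps $f_k'$ of $S$ which satisfy 1) of Definition \ref{conv}, with $\mu(f_k')\to\mu(f)$ and $W(f_k')\to W(f)$.

If $f$ has a node or branch point, insert at each class $a\subset P$ a surface from Proposition \ref{free} with energy below $1/k$. Give it genus $g-g(\Sigma_\infty)$ at one class and genus $0$ at the others. If $f$ has neither, insert a surface from Proposition \ref{oneend} of genus $g-g(\Sigma_\infty)$ with energy below $d_g(f)+1/k$.

With the insertions scaled down sufficiently, we get maps $f_k$ of genus $g$ which converge to $f$ as a bubble tree, with $W(f_k)\to W(f)+d_g(f)$. They are $W^{2,2}$ branched conformal immersions for the conformal structures they induce. They are smooth immersions if $n\geq4$ or \eqref{parity} holds. For $n\geq5$, an arbitrarily small smooth perturbation makes them embeddings.

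To reach a larger $w$, note that the energies of compactly supported graphs over a plane fill an interval containing $0$ and are invariant under scaling. Finitely many tiny graphs, inserted in a flat part near $P$, add any prescribed amount of energy. \qed

\section{Willmore functional for embedded surfaces in $\R^3$}

\subsection{Sheets and stacks}
Let $f:S\to\R^3$ be a $W^{2,2}$ conformal immersion without branch points, with unit normal $\nu$. Fix a smooth metric and a finite conformal atlas on $S$, and assign to each point a chart containing it well inside. For $K\geq2$, $p\in S$ and small $\ep$, put
$$\tilde f(z)=\frac{f(p+\ep z)-f(p)}{\ep},\qquad\delta=\delta_\ep(p)=\ep+\|\nabla^2f\|_{L^2(D_{K\ep}(p))}.$$
A tilde will always denote this rescaling of the domain and of $\R^3$. By absolute continuity and Fubini's theorem,
\begin{equation}\label{delta}
\sup_S\delta_\ep\to0,\qquad\int_S\delta_\ep^2\leq C\ep^2 .
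\end{equation}
The Poincar\'e and Sobolev inequalities give a linear map $L=L_{p,\ep}$ with
\begin{equation}\label{affine}
\|\tilde f-L\|_{W^{2,2}(D_K)}+\|\tilde f-L\|_{C^0(D_K)}\leq C\delta .
\end{equation}
It is within $C\delta$ of the essential range of $\nabla f$, so it is uniformly injective. Denote its unit normal by $\nu_L$.

Taking $\ep$ to be the distance between two nearby points, we see that $f$ is uniformly bi-Lipschitz on all geodesic discs of some radius $2r_1$. Let $U_p$ be the disc of radius $r_1$ about $p$.

\begin{lem}\label{side}
There is $r_0>0$ such that, for every $p$, there is a unique function $\xi_p$ on $B_{r_0}(f(p))$ with values $\pm\frac12$ whose gradient is the measure $\nu\,\mathcal H^2|_{f(U_p)}$. Given $R$, if $K$ is large and $\ep$ is small, then
\begin{equation}\label{slab}
\xi_p(f(p)+\ep x)=\tfrac12\sign\lan x,\nu_L\ran\quad\text{for }|x|<R,\ \ |\lan x,\nu_L\ran|>C\delta .
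\end{equation}
\end{lem}

\begin{proof}
Take a ball $B$ about $f(p)$, of uniform radius, whose closure misses $f(\partial U_p)$. Let $\Gamma$ be the component of $f(U_p)\cap B$ through $f(p)$. By the bi-Lipschitz bound, $\Gamma$ coincides with $f(U_p)$ in a ball of uniform radius $r_0$. By the Jordan--Brouwer theorem, $B\setminus\Gamma$ has two components.

The current carried by $\Gamma$ has no boundary in $B$, so $\nu\,\mathcal H^2|_\Gamma$ is the gradient of a function. This function is constant on the two components, and its jump is $1$ because $\Gamma$ has multiplicity one. Subtracting a constant gives $\xi_p$. Uniqueness holds because the gradient is not zero.

By \eqref{affine}, the rescaled sheet meets $B_R$ only in the slab $|\lan x,\nu_L\ran|\leq C\delta$. So $\tilde\xi_p$ is constant on each side of the slab. Testing its gradient against a cut-off function and using \eqref{affine} identifies the two constants.
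\end{proof}

By uniqueness, $\xi_q=\xi_p$ on a fixed ball about $f(p)$ for all $q$ near $p$. Suppose that $f(p)=f(q)$ and $\sigma\xi_p\geq\sigma'\xi_q$ near this point. Then \eqref{slab} shows that
\begin{equation}\label{parallel}
\sigma\nu_{L_{p,\ep}}-\sigma'\nu_{L_{q,\ep}}\to0\quad\text{as }\ep\to0 .
\end{equation}
Hence the signs in a stack are unique up to a common factor. Consequently the decreasing list of germs $(\sigma_j\xi_{p_j})_j$ is unique up to reversal.

\begin{lem}\label{reglue}
A non-crossing immersion has the same varifold as an ordered one.
\end{lem}

\begin{proof}
Let $\hat S$ be the set of triples $(x,\mathcal L,j)$, modulo reversal, where $x\in f(S)$, $\mathcal L$ is the list of germs of a stack at $x$, and $j$ is a position in the list. Put $\hat f(x,\mathcal L,j)=x$. A stack at $x$ identifies the part of $\hat S$ over a small ball with the disjoint union of the sheets through $x$. If a point lies in two such charts, the two lists of germs agree there up to reversal, so the charts agree nearby. Thus $\hat S$ is a closed surface, and $\hat f$ has the same varifold as $f$.

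Color $\R^3\setminus f(S)$ black and white by the parity of the winding number of $f$. This assigns alternating colors to the $\ell+1$ gaps of a stack, including those which are empty. Orient each sheet by the normal pointing to its white gap; this is compatible with reversal and with passing to nearby points. The transition maps are then bi-Lipschitz, orientation preserving and conformal a.e., hence holomorphic. The positions $j$ define an ordering of $\hat f$.
\end{proof}

\subsection{Limits of embeddings}

\begin{pro}\label{limit}
If smooth embeddings $f_k:\Sigma\to\R^3$ converge as a bubble tree to $f$, then $f$ has no branch points and has an ordering with property \eqref{even}.
\end{pro}

\begin{proof}
\textbf{Step 1.} \emph{Removing the necks.} The fibers of $f$ are finite by Lemma \ref{tangent}, so we may enlarge $P$ to have $P=f^{-1}(f(P))$. At $p\in P$, scale the coordinate so that the maps $L$ of that lemma are isometries. With $m=m(p)$, let $Q_p=\{r/4\leq|z|^m\leq4r\}$, and let $S_r$ be $S$ minus the discs $\{|z|^m<2r\}$.

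Take $r$ small and then $k$ large. The embedding $F_k=f_k\circ\phi_k$ is within $r/50$ of some $f(p)+Lz^m$ on $Q_p$, and the function $d=\dist(F_k,f(P))$ exceeds $4r/3$ on $S_r$. Choose a regular value $r'\in(r,1.1r)$ of $d$. Let $S'$ be the union of those components of $\{d\geq r'\}\cap(S_r\cup\bigcup Q_p)$ which meet $S_r$. Then $S\setminus S'$ is a finite union of discs. Their boundaries lie in the annuli $Q_p$ and are mapped to disjoint Jordan curves on the spheres $\partial B_{r'}(f(p))$.

One of these discs contains $p$. The image of its boundary avoids the axis of the plane $L(\C)$ through $f(p)$ and winds $m$ times around it. A Jordan curve on a sphere winds at most once around an axis, so $m=1$.

Disjoint smooth Jordan curves on a sphere bound disjoint discs in the ball. Attach such discs to $F_k(S')$ and round the corners. Letting $r\to0$ slowly, we get smooth embeddings $\psi_k:S\to\R^3$ which converge uniformly to $f$, and which equal $F_k$ outside discs shrinking to $P$.

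\textbf{Step 2.} \emph{The stack at a point.} Let $f^{-1}(x)=\{p_1,\dots,p_\ell\}$, $U_j=U_{p_j}$ and $\xi_j=\xi_{p_j}$. Choose small balls $B'\subset B$ about $x$ and discs $U_j'\ni p_j$ with
$$f^{-1}(\overline B)\subset\bigcup U_j,\qquad f(\overline{U_j'})\subset B,\qquad f^{-1}(\overline{B'})\subset\bigcup U_j' .$$
These inclusions also hold for $\psi_k$ when $k$ is large. Let $\Gamma_j^k$ be the component of $\psi_k(U_j)\cap B$ containing $\psi_k(U_j')$. It divides $B$ into two sides; let $\xi_j^k=\pm\frac12$ be its side function.

The linear homotopy from $f$ to $\psi_k$ shows that $\xi^k_j-\xi_j$ equals a single constant on $B'$, outside a shrinking neighborhood of $f(U_j)$. This constant is $0$, because $\xi_j$ takes both values $\pm\frac12$ there. Thus $\xi_j^k\to\xi_j$ on $B'\setminus f(U_j)$.

The surfaces $\Gamma_j^k$ are connected and disjoint. So for any two of them, a side of one is contained in a side of the other. Along a subsequence this passes to the limit, and by \eqref{parallel} the sheets at $x$ are nearly parallel at small scales. By \eqref{slab}, there are points $x^\pm\in B'\setminus f(S)$ and signs $\sigma_j$ with $\sigma_j\xi_j(x^\pm)=\pm\frac12$ for all $j$.

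Every $\Gamma_j^k$ therefore separates $x^+$ from $x^-$, and the sides containing $x^+$ are nested. After passing to a subsequence and renumbering,
\begin{equation}\label{order}
\sigma_1\xi_1^k\geq\dots\geq\sigma_\ell\xi_\ell^k,\qquad\sigma_i\xi_i^k=\tfrac12\sign(j-i)\ \text{ on }\Gamma_j^k\quad(i\neq j).
\end{equation}
In the limit we get a stack at $x$, whose inequalities hold throughout $B'$.

\textbf{Step 3.} \emph{Compatibility.} Cover $f(S)$ by finitely many balls $B'$, including those centered at the points of $f(P)$, and use one subsequence for all. Let $y=f(p)=f(q)\in B'$, with $p\in U_i'$, $q\in U_j'$ and $i\neq j$. Near $y$, the function $\xi_i^k$ is determined by its gradient, hence by $\psi_k$ near $p$. So for large $k$ the number
$$2\xi_i^k(\psi_k(q))=\sigma_i\sign(j-i)$$
does not depend on the ball. Since the signs of a stack are unique up to a common factor, two balls induce the same stack at $y$ up to reversal. We have obtained an ordering.

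\textbf{Step 4.} \emph{Property \eqref{even}.} Let $x\in f(P)$, let $a\neq b$ be classes in $f^{-1}(x)$, and let $p_j,p_l\in b$. Fix $q_j\neq p_j$ and $q_l\neq p_l$ close to these points. Let $T$ be the image under $f_k$ of the union of $N_{k,a}$ and the sets $\phi_k(U_i\setminus E_k)$, $p_i\in a$. It is a cycle modulo $2$ in $B'$.

A path through $N_{k,b}$ joins $\psi_k(q_j)$ to $\psi_k(q_l)$ in $B'$ without meeting $T$. So every path in $B'$ between these points has even intersection number with $T$. Outside a ball shrinking to $x$, $T$ coincides with $\bigcup_{p_i\in a}\psi_k(U_i)$. Using a path which avoids this ball, we find that
$$\sum_{p_i\in a}\sigma_i\big(\xi_i^k(\psi_k(q_j))-\xi_i^k(\psi_k(q_l))\big)$$
is even. By \eqref{order}, this is, up to sign, the number of points of $a$ between $p_j$ and $p_l$.
\end{proof}

\subsection{Approximation by embeddings}

\begin{pro}\label{approx}
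Let $f:S\to\R^3$ have an ordering. There are smooth embeddings $F_\ep:S\to\R^3$, which are $\Lambda$-immersions for a fixed $\Lambda$, such that
$$F_\ep\rightharpoonup f\ \text{ in }W^{2,2}(S),\qquad W(F_\ep)\to W(f).$$
For each $x\in f(S)$, the part of $\ep^{-1}(F_\ep(S)-x)$ in a suitable unit cylinder about $0$ consists of one graph for each point of $f^{-1}(x)$. The graphs lie in the order of the stack, and their $C^2$ norms tend to $0$.
\end{pro}

\begin{proof}
\textbf{Step 1.} \emph{A separating function.} Cover $f(S)$ by finitely many balls $B_\alpha$, in each of which the ordering is induced by the stack at the center. Let $\eta_\alpha$ be a subordinate partition of unity. For $p\in f^{-1}(B_\alpha)$, let $j_\alpha(p)$ and $\sigma_\alpha(p)$ be the number and the sign of its sheet. Put
$$\lambda(p)=\sum_\alpha\eta_\alpha(f(p))\,\sigma_\alpha(p)\,j_\alpha(p).$$
Suppose that $p$ precedes $q$ in a stack of the ordering, with signs $\sigma_p,\sigma_q$. Then $\sigma_p\sigma_\alpha(p)j_\alpha(p)\leq\sigma_q\sigma_\alpha(q)j_\alpha(q)-1$, whether the stack of $B_\alpha$ is reversed or not. Replacing $\lambda$ by a smooth uniform approximation, we have for all such pairs
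\begin{equation}\label{sep}
\sigma_p\lambda(p)\leq\sigma_q\lambda(q)-\tfrac12,\qquad\sigma_p\xi_p\geq\sigma_q\xi_q\ \text{ near }f(p).
\end{equation}

\textbf{Step 2.} \emph{The construction.} Now let $\rho$ be a radial mollifier on $\R^3$, supported in the unit ball, with $\rho(0)>0$. Put $\rho_\ep=\ep^{-3}\rho(\cdot/\ep)$ and
$$v_p=\xi_p*\rho_\ep,\qquad\Theta(s)=\frac12\int\rho(x)\sign(s-x_3)\,dx .$$
Then $\Theta(0)=0$ and $\kappa:=\Theta'(0)=\int_{\{x_3=0\}}\rho>0$. Let $f^\ep$ be obtained by mollifying $f$ at scale $\ep$ in the charts and summing with a fixed partition of unity.

Fix $R$ large compared with the bi-Lipschitz constant of $f$. Take $K$ so large that \eqref{slab} holds on a ball containing the $3$-neighborhood of $L(D_R)$, and that the mollifications below involve only $D_K$. By \eqref{affine} and \eqref{slab},
\begin{equation}\label{close}
\|\tilde f^\ep-L\|_{C^3(D_R)}\leq C\delta,\qquad\|\tilde v_p-\Theta(\lan\cdot,\nu_L\ran)\|_{C^3}\leq C\delta,
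\end{equation}
the second on the $2$-neighborhood of $L(D_R)$. In particular $f^\ep$ is an immersion; let $\nu^\ep$ be its normal. For $0\leq t\leq\ep$, the equation
$$v_p\big(f^\ep(p)+\ep s\,\nu^\ep(p)\big)=t\lambda(p)$$
is a small perturbation of $\Theta(s)=0$. It has a unique solution $s=s(p)$ near $0$. Since $v_p$ is locally independent of $p$, this solution is smooth in $p$ and $t$. Define
$$F_{\ep,t}=f^\ep+\ep s\,\nu^\ep .$$
The implicit function theorem and \eqref{close} give
\begin{equation}\label{Fclose}
\|\tilde F_{\ep,t}-L\|_{C^2(D_R)}\leq C\delta .
\end{equation}
Thus $F_{\ep,t}$ is a $\Lambda$-immersion, $|F_{\ep,t}-f|\leq C\ep\delta$ and $|\nabla^2F_{\ep,t}|\leq C\delta/\ep$. By \eqref{delta}, it converges to $f$ weakly in $W^{2,2}$ as $\ep\to0$. Choose $t=t(\ep)\in(0,\ep]$ with $|W(F_{\ep,t})-W(F_{\ep,0})|\leq\ep$, and put $F_\ep=F_{\ep,t}$.

\textbf{Step 3.} \emph{Embeddedness.} Suppose that $F_\ep(p_\ep)=F_\ep(q_\ep)=x_\ep$ with $p_\ep\neq q_\ep$, along a sequence $\ep\to0$, and that $p_\ep\to p$, $q_\ep\to q$. Then $f(p)=f(q)$. If $p=q$, the bi-Lipschitz bound shows that $p_\ep$ and $q_\ep$ are at distance $o(\ep)$, contrary to \eqref{Fclose}. So we may assume that $p$ precedes $q$ in the stack. Convolution preserves inequalities, hence
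$$t\sigma_p\lambda(p_\ep)=\sigma_pv_p(x_\ep)\geq\sigma_qv_q(x_\ep)=t\sigma_q\lambda(q_\ep).$$
As $t>0$, this contradicts \eqref{sep}. Thus $F_\ep$ is an embedding for small $\ep$.

The description by graphs follows from \eqref{parallel} and \eqref{Fclose}. Their order follows from \eqref{sep}, since each $\sigma_p\tilde v_p$ increases along the axis of the cylinder near the base plane.

\textbf{Step 4.} \emph{The energy.} By lower semicontinuity it suffices to prove that $\limsup W(F)\leq W(f)$ for $F=F_{\ep,0}$. Near $p$, this map parametrizes the level set $\{v=0\}$ of $v=v_p$. Put $x=F(p)$, $\varphi(y)=\rho_\ep(x-y)$ and $N=\nabla v(x)/|\nabla v(x)|$. Then
$$|\nabla v(x)|\,|H_F(p)|=|\Delta v(x)-\nabla^2v(x)(N,N)|,\qquad\nabla v(x)=\int\varphi\,\nu\,d\mu_f .$$
Here and below the integrals are over $U_p$, and $\varphi$ and its gradient in $\R^3$ are evaluated at $f$. They vanish outside $D_{R\ep}(p)$.

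Let $c=\lan\nu,N\ran$ and $N^\top=N-c\nu$. We have $\nu-cN=|N^\top|^2\nu-cN^\top$. Along $f$, we also have $\mathrm{div}\,N^\top=\lan H_f,N\ran$ and $|dc(N^\top)|\leq|A_f||N^\top|^2$. An integration by parts gives
\begin{align*}
\Delta v(x)-\nabla^2v(x)(N,N)&=-\int\lan\nabla\varphi,\nu-cN\ran\,d\mu_f\\
&=-\int\Big(\lan\nabla\varphi,\nu\ran|N^\top|^2+\varphi\,c\lan H_f,N\ran+\varphi\,dc(N^\top)\Big)d\mu_f .
\end{align*}
By \eqref{affine} and \eqref{close}, both $\ep|\nabla v(x)|$ and $\ep\int\varphi\,d\mu_f$ equal $\kappa+O(\delta)$, and $N=\nu_L+O(\delta)$. Moreover
$$\int_{D_{R\ep}(p)}|N^\top|^2d\mu_f\leq C\ep^2\delta^2,\qquad\int_{D_{R\ep}(p)}|A_f|^2d\mu_f\leq C\delta^2 .$$
Since $|\varphi|\leq C\ep^{-3}$ and $|\nabla\varphi|\leq C\ep^{-4}$, the first and third terms contribute at most $C\delta^2/\ep^2$. Applying the Cauchy--Schwarz inequality to the second, we obtain
\begin{equation}\label{key}
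|H_F(p)|\leq(1+C\delta)\Big(\frac\ep\kappa\int_{U_p}\rho_\ep(F(p)-f(q))\,|H_f(q)|^2d\mu_f(q)\Big)^{1/2}+C\frac{\delta^2}{\ep}.
\end{equation}
By \eqref{delta}, the last term tends to $0$ in $L^2(\mu_F)$. By \eqref{Fclose} at the point $q$,
$$\frac\ep\kappa\int_{U_q}\rho_\ep(F(p)-f(q))\,d\mu_F(p)\to1\quad\text{uniformly in }q.$$
Since $q\in U_p$ exactly when $p\in U_q$, Fubini's theorem and \eqref{key} yield $\limsup\int|H_F|^2d\mu_F\leq\int|H_f|^2d\mu_f$.
\end{proof}

\subsection{Proof of Theorems \ref{T3} and \ref{T4}}
We begin with a modification of $F_\ep$ near finitely many points $x\in f(S)$. In the rescaled cylinder, let $y_1<\dots<y_\ell$ be the graphs of Proposition \ref{approx}. Let $\zeta$ be a cut-off on the unit disc with values in $[0,1]$, equal to $1$ on $D_{1/2}$. Replace $y_j$ by $(1-\zeta)y_j+\zeta\tau j$, where $\tau=\tau(\ep)>0$ tends to $0$. The surface stays embedded and its energy changes by $o(1)$. It now contains $\ell$ parallel flat discs over $D_{1/2}$, with spacing $\tau$, in the order of the stack.

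\begin{proof}[Proof of Theorem \ref{T3}]
Necessity follows from \eqref{genus} and Proposition \ref{limit}. For sufficiency, consider a stack $p_1,\dots,p_\ell$ which satisfies \eqref{even}. We construct disjoint connected embedded surfaces of genus zero, one for each class. Outside a compact set, the surface of the class $a$ is to coincide with the planes $\{x_3=j\}$, $p_j\in a$. The procedure is a geometric form of Stallings' folding \cite{St}.

Start with the $\ell$ planes, each labelled by its class. Whenever two surfaces with the same label bound the same complementary region, join them by a thin tube in that region. Suppose that the process stops while some label is still repeated. The regions and the surfaces are the vertices and the edges of a tree. Choose two edges $e,e'$ with the same label at least distance. The path strictly between them is nonempty. By minimality, its labels are distinct and differ from that of $e$. Let $b$ be one of them.

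A distant vertical segment from an end of $e$ to an end of $e'$ describes a walk in the tree. It crosses an edge other than $e,e'$ an odd number of times exactly when that edge lies on the path. So it crosses an odd number of planes labelled $b$, contrary to \eqref{even}. Hence the process produces the desired surfaces.

Make this construction at the image of each node, or at one arbitrary point if there is no node. Attach $g-g(\Sigma_\infty)$ small handles to one of the surfaces. Scale these fixed models by $\tau$ and insert them in the parallel discs. We get embeddings of genus $g$ which converge to $f$ as a bubble tree. Their energies are bounded, by scale invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
A $W^{2,2}$ map agrees with a $C^2$ map, together with its derivatives, outside a set of small measure. Two $C^2$ surfaces have the same mean curvature vector a.e. on their intersection. So $H_f=H_V\circ f$ a.e., and $W(f)$ depends only on $V$.

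\textbf{Step 1.} \emph{Necessity.} Since $V\neq0$, the surfaces meet a fixed ball. They do not shrink to a point, because $\mu\leq W\,\mathrm{diam}^2$ \cite{Si}. By Theorem A, a subsequence converges as a bubble tree to some $f$, which induces $V$ and has connected image. By Proposition \ref{limit}, $f$ is ordered, so $\gamma(V)\leq g(\Sigma_\infty)\leq g$. If $V$ has density one on its support, then $f$ is injective on $S$, has no nodes, and $g(\Sigma_\infty)=\gamma(V)$. In both cases Theorem \ref{T1} gives the bound on $w$.

\textbf{Step 2.} \emph{Sufficiency.} Let $f:S\to\R^3$ be ordered, induce $V$, and have total genus $\gamma(V)$. The maps $F_\ep$ converge to $f$ uniformly and in $W^{1,2}$, so their varifolds converge to $V$. If $f$ is injective, then $S$ is connected. We insert in one flat disc an embedded surface of genus $g-\gamma(V)$ from Proposition \ref{oneend}, which gives the stated energy in the limit.

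Suppose that $f$ is not injective. We join consecutive parallel discs by catenoidal bridges, in the manner of \cite{KP,MRo}. Fix a small $r>0$, and a cut-off $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. For $0<\alpha<r$ let
$$b(s)=\int_\alpha^s\frac{\alpha\,\zeta(t)}{\sqrt{t^2-\alpha^2}}\,dt,\qquad s\geq\alpha .$$
The height $b(2r)$ is continuous in $\alpha$ and tends to $0$ with $\alpha$. For small $\tau$ we can thus choose $\alpha$ with $b(2r)=\tau/2$, and $\alpha\to0$ as $\tau\to0$. The two radial graphs $\pm b$ form a smooth embedded bridge between two planes at distance $\tau$, contained in the slab between them. It is a catenoid for $s\leq r$, so its energy is $O(\alpha^2/r^2)$. Any fixed number of bridges can be placed over disjoint discs, at total cost $o(1)$.

Since $f(S)$ is connected, there are finitely many multiple points such that the consecutive pairs in their stacks link all components of $S$. Choose a spanning tree among these links and build the corresponding bridges. The result is connected and has genus $\gamma(V)$. Adding $g-\gamma(V)$ further bridges between one consecutive pair gives genus $g$, and the energies tend to $W(V)$.

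In both cases, larger values of $w$ are reached by inserting tiny graphs, as in Section 3. The last assertion of the theorem follows from Lemma \ref{reglue}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{moll}]
For small $s$ and $|y|\leq1$, the maps $\Psi_y(x)=x-s\eta(x)y$ are diffeomorphisms of $\Omega$, within $C_\eta s$ of the identity in $C^2$. We have $M_sF=\int F\circ\Psi_y\,\rho(y)\,dy$. The chain rule and Minkowski's inequality give the estimate in (c). The convergence in (c) follows by approximating $F$ in $W^{2,2}$ by smooth maps near the support of $\eta$.

The first two assertions in (a) are immediate. The third follows from the formula
$$M_sF(x)=\frac1{(s\eta(x))^{2}}\int F(x')\,\rho\Big(\frac{x-x'}{s\eta(x)}\Big)dx',$$
valid where $\eta(x)>0$.

For (b), let $D'=D_{s\eta(x)}(x)$ and $J=\int\nabla F(x-s\eta(x)y)\rho(y)\,dy$. Then $|\nabla M_sF(x)-J|\leq C_\eta s\|\nabla F\|_\infty$. The Poincar\'e inequality in dimension two gives
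$$\frac1{|D'|}\int_{D'}|\nabla F-J|^2\leq C\int_{D'}|\nabla^2F|^2 .$$
Hence $J$ lies within $C\|\nabla^2F\|_{L^2(D')}$ of the essential range of $\nabla F$ on $D'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Bauer and E. Kuwert: Existence of minimizing Willmore surfaces of prescribed genus, \emph{Int. Math. Res. Not.} (2003), 553--576.

\bibitem{BDP} G. Bellettini, G. Dal Maso and M. Paolini: Semicontinuity and relaxation properties of a curvature depending functional in 2D, \emph{Ann. Scuola Norm. Sup. Pisa} {\bf 20} (1993), 247--297.

\bibitem{BM} G. Bellettini and L. Mugnai: Characterization and representation of the lower semicontinuous envelope of the elastica functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 21} (2004), 839--880.

\bibitem{CL} J. Chen and Y. Li: Bubble tree of a class of conformal mappings and applications to Willmore functional, arXiv:1112.1818. Published version: \emph{Amer. J. Math.} {\bf 136} (2014), 1107--1154.

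\bibitem{GWZ} R. Gao, Z. Wang and M. Zhu: Compactness of branched conformal immersions with free boundary, arXiv:2611.25720.

\bibitem{He} F. H\'elein: \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{KP} W. K\"uhnel and U. Pinkall: On total mean curvatures, \emph{Quart. J. Math.} {\bf 37} (1986), 437--447.

\bibitem{Ku} R. Kusner: Comparison surfaces for the Willmore problem, \emph{Pacific J. Math.} {\bf 138} (1989), 317--345.

\bibitem{KL} E. Kuwert and Y. Li: $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, \emph{Comm. Anal. Geom.} {\bf 20} (2012), 313--340.

\bibitem{KS1} E. Kuwert and R. Sch\"atzle: Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} {\bf 160} (2004), 315--357.

\bibitem{KS2} E. Kuwert and R. Sch\"atzle: Closed surfaces with bounds on their Willmore energy, \emph{Ann. Sc. Norm. Super. Pisa} {\bf 11} (2012), 605--634.

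\bibitem{LR} P. Laurain and T. Rivi\`ere: Energy quantization of Willmore surfaces at the boundary of the moduli space, arXiv:1606.08004; \emph{Duke Math. J.} {\bf 167} (2018).

\bibitem{LY} P. Li and S.-T. Yau: A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} {\bf 69} (1982), 269--291.

\bibitem{MBO} B. Merriman, J. Bence and S. Osher: Diffusion generated motion by mean curvature, UCLA CAM Report 92-18, 1992.

\bibitem{MR} A. Mondino and T. Rivi\`ere: Immersed spheres of finite total curvature into manifolds, \emph{Adv. Calc. Var.} {\bf 7} (2014), 493--538.

\bibitem{MRo} S. M\"uller and M. R\"oger: Confined structures of least bending energy, \emph{J. Differential Geom.} {\bf 97} (2014), 109--139.

\bibitem{MS} S. M\"uller and V. \v{S}ver\'ak: On surfaces of finite total curvature, \emph{J. Differential Geom.} {\bf 42} (1995), 229--258.

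\bibitem{Po} M. Pozzetta: On the Plateau--Douglas problem for the Willmore energy of surfaces with planar boundary curves, \emph{ESAIM Control Optim. Calc. Var.} {\bf 27} (2021), S2.

\bibitem{SSW} C. Scharrer, M. Schlierf and A. West: Bubble classification of immersions at the boundary of the moduli space with $8\pi$ Willmore energy, arXiv:2604.05932.

\bibitem{SU} R. Schoen and K. Uhlenbeck: Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} {\bf 18} (1983), 253--268.

\bibitem{Si} L. Simon: Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} {\bf 1} (1993), 281--326.

\bibitem{St} J. Stallings: Topology of finite graphs, \emph{Invent. Math.} {\bf 71} (1983), 551--565.

\bibitem{We} G. Wei: Weak convergence of branched conformal immersions with uniformly bounded areas and Willmore energies, arXiv:1801.06786.

\end{thebibliography}
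\end{document}
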